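\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\let\ga=\gamma
\let\Ga=\Gamma
\let\la=\lambda
\let\La=\Lambda
\let\ka=\kappa
\let\ep=\varepsilon
\let\wh=\widehat
\let\wtd=\widetilde
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Iso}{Isom}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{\bf On flat complete Lorentzian manifolds\\ with and without closed timelike curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify up to isometry, in every dimension, the flat complete time oriented Lorentzian manifolds without closed timelike curves, and we determine their causal properties. Neither strict causality nor a passage to finite coverings is needed. We also prove a structure theorem with no causality assumption: if the fundamental group of a flat complete Lorentzian manifold is finitely generated, then it is virtually polycyclic or virtually the product of a free group and $\bbZ^k$. Among these manifolds we find all those that have a point lying on no closed timelike curve.
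\end{abstract}

\section{Introduction}

A flat complete Lorentzian manifold of dimension $n\geq2$ is a quotient $M=\bbM_n/\Ga$ of Minkowski space by a group of isometries acting freely and properly. All Lorentzian manifolds below are of this kind and are time oriented; isometries preserve the time orientation. The manifold is {\it chronological} if it has no closed timelike curve, and {\it causal} if it has no closed nonspacelike curve. It is {\it totally vicious} if a closed timelike curve passes through each of its points.

For compact $M$, the group $\Ga$ is virtually polycyclic by a theorem of Goldman and Kamishima \cite{GK}. Margulis \cite{Mar} found $3$-manifolds with non-abelian free $\Ga$. In dimension $3$, a group that is not virtually polycyclic has discrete linear part (Fried and Goldman \cite{FG}), and this linear part is not cocompact (Mess \cite{Mess}; see also \cite{GoMa}). In higher dimensions, Bonsante \cite{Bon} excluded affine deformations of uniform lattices of the Lorentz group, and Abels, Margulis and Soifer \cite{AMS} excluded Zariski dense linear parts. These results do not cover groups that also act on a Euclidean factor, since such groups need not act properly on the Lorentzian one.

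Gichev and Morozov \cite{GM} call a causal manifold {\it strictly causal} if every point has a neighbourhood in which its past and its future are closed. They described these manifolds up to finite coverings and showed that $\Ga$ is virtually abelian for them. Gichev and Meshcheryakov \cite{GMe} then solved the isometry problem for strictly causal manifolds with unipotent holonomy. Outside this class, Fried \cite{Fried} treated a family of two-ended $4$-manifolds, and Charette, Drumm and Brill \cite{CDB} studied closed timelike curves in dimension $3$. Globally hyperbolic flat spacetimes, not necessarily complete, are the subject of Barbot's paper \cite{Barbot}.

We classify all chronological manifolds, and we do so up to isometry. There are three types. Two of them make up the strictly causal class. In the third, the orbits of a parallel lightlike vector field are relatively compact. It follows that causality alone forces $\Ga$ to be virtually abelian, whereas chronology allows lattices in Heisenberg groups.

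Then we remove the causality assumption altogether. Unless $\Ga$ is virtually polycyclic, it preserves a splitting of $\bbM_n$ into $\bbM_3$ and a Euclidean space, and it is an extension of a non-cocompact Fuchsian group by a Bieberbach group. In particular, Mess's theorem holds in all dimensions: the group of a closed surface of genus at least $2$ never acts properly on $\bbM_n$ by isometries. For finitely generated $\Ga$, we decide which manifolds are totally vicious. We do not parametrize the manifolds whose group is not virtually polycyclic; already for $n=3$ that is the deformation theory of Margulis spacetimes.

The first part uses the method of Zassenhaus and Auslander for generalizing Bieberbach's theorem (see \cite{Rag}, and \cite{HKMZ} for plane waves). The second part develops the opposite sign lemma of Margulis \cite{Mar}. Neutral directions carrying rotations were handled earlier in \cite{AMS} and \cite{Smi}, and the density of these rotations is in the spirit of \cite{GR}. Our argument cancels the neutral translations by an iterated averaging, which is not disturbed by a Euclidean factor.

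\section{Preliminaries and statement of results}

Let $N$ be a Euclidean space of dimension $n-2$. We realize $\bbM_n$ as
\[
V=\bbR\times N\times\bbR,\qquad \ell(v)=\ell(v,v)=2tz-|y|^2,\quad v=(t,y,z).
\]
Put $v_0=(0,0,1)$, $v_1=(1,0,0)$, $L=\bbR v_0$. Let $C$ be the closed future cone, which contains $v_0$ and $v_1$, and let $\cP$ be the group of isometries of $V$. We write $\la(\ga)$ for the linear part of $\ga\in\cP$, $G=\la(\Ga)$, and $\ka$ for the projection $V\to M$. For $p=\ka(v)$ set
\[
F_p=\ka(v+C),\qquad P_p=\ka(v-C).
\]
The sets $I_p^\pm$ are defined in the same way with the interior of $\pm C$. A closed timelike curve passes through $p$ if and only if $\ell(\ga(v)-v)>0$ for some $\ga\in\Ga$. For closed nonspacelike curves the condition is $\ell(\ga(v)-v)\geq0$ with $\ga\neq e$.

An element of $\cP$ is {\it hyperbolic} if its linear part has an eigenvalue greater than $1$. It then has exactly two lightlike eigenlines and exactly one invariant spacelike affine subspace of codimension $2$, its {\it axis}. The eigenvalues of all other elements have modulus $1$.

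For $s,c\in\bbR$ and $\xi,b\in N$, let $X=(s,\xi,b,c)$ denote the Killing field
\begin{equation}\label{field}
X(t,y,z)=(s,\ b+t\xi,\ c+\scal{\xi}{y}).
\end{equation}
These fields form a nilpotent subalgebra $\fn$ of the Lie algebra of $\cP$:
\begin{equation}\label{brack}
[X,X']=(0,\ 0,\ s'\xi-s\xi',\ \scal{\xi}{b'}-\scal{\xi'}{b}).
\end{equation}
The group $\exp\fn$ consists of all unipotent isometries whose linear parts fix $v_0$. The field $Z=(0,0,0,1)$ generates the translations along $L$.

Let $T\subseteq N$ be a linear subspace and $a:T\to N$ a linear mapping such that
\begin{equation}\label{free}
x+tax\neq0\quad\mbox{for all}\quad t\in\bbR,\ x\in T\setminus\{0\}.
\end{equation}
Denote by $K_a$ the compact group of those $A\in\OO(N)$ that preserve $T$ and satisfy $Aax=aAx$ on $T$. We regard $\OO(N)$ as a subgroup of $\cP$. Consider three types of manifolds.
\begin{enumerate}
\item[(i)] $M$ is the product of the time axis and a complete flat Riemannian manifold $Y$.
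\item[(ii)] $a\neq0$, $\scal{ax}{x'}=\scal{x}{ax'}$ on $T$, and
\[
\fu=\{(0,ax,x,0):\,x\in T\}.
\]
\item[(iii)] $a$ is subject only to (\ref{free}), and
\[
\fu=\{(0,ax,x,c):\,x\in T,\ c\in\bbR\}.
\]
\end{enumerate}
In (ii) and (iii), $U=\exp\fu$ and $M=V/\Ga$, where $\Ga$ is any torsion-free uniform lattice in $K_a\ltimes U$. An element $\ga=\exp(0,ax,x,c)A$ of $\Ga$ acts in $T$ as the Euclidean motion $y\mapsto Ay+x$.

\begin{theorem}\label{class}
In (ii) and (iii), $\Ga$ acts in $V$ freely and properly. A flat complete Lorentzian manifold is chronological if and only if it is isometric to a manifold of type (i), (ii) or (iii).
\end{theorem}

Next we say when two of these manifolds are isometric. In (ii) and (iii), put $N'=T+aT$ and let $N''$ be its orthogonal complement in $N$. The group $\Ga$ preserves the splitting
\begin{equation}\label{split}
V=V'\times N'',\qquad V'=\bbR\times N'\times\bbR,
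\end{equation}
and acts in $N''$ by an orthogonal representation $\rho$, which can be arbitrary. Following \cite{GMe}, we consider the quadratic forms
\[
q_t(X)=-\ell(X(t,y,z))=|x+tax|^2,\qquad X=(0,ax,x,c)\in\fu.
\]
Taking the unipotent part $\ga_u$ in the Jordan decomposition identifies a finite index subgroup of $\Ga$ with a uniform lattice in $U$ (Lemmas~\ref{hull} and~\ref{model}). By Malcev's theorem \cite[Theorem~2.11]{Rag}, an isomorphism $\phi:\Ga\to\wtd\Ga$ of two such groups induces a unique isomorphism of Lie algebras $\phi_*:\fu\to\wtd\fu$ such that $\phi_*\log\ga_u=\log\phi(\ga)_u$ on a finite index subgroup.

\begin{theorem}\label{isom}
Manifolds of different types are not isometric, and a manifold of type (i) determines $Y$. Let $M$, $\wtd M$ have the same dimension and the same type (ii) or (iii). An isomorphism $\phi:\Ga\to\wtd\Ga$ is induced by an isometry $M\to\wtd M$ if and only if $\wtd\rho\circ\phi$ is equivalent to $\rho$ and there are $r>0$, $t_0\in\bbR$ such that
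\[
\wtd q_{rt+t_0}\circ\phi_*=q_t\quad\mbox{for all}\ t\in\bbR
\]
and, in type (iii), $\phi_*Z=Z/r$.
\end{theorem}

Recall that $M$ is {\it distinguishing} if each of the sets $I_p^+$, $I_p^-$ determines $p$. It is {\it causally continuous} if, in addition, $p'\in\overline{F_p}$ is equivalent to $p\in\overline{P_{p'}}$. It is {\it causally simple} if it is causal and all $F_p$, $P_p$ are closed. Each term of the following list implies the next one \cite{MS}: globally hyperbolic, causally simple, causally continuous, stably causal, strongly causal, distinguishing, causal, chronological, not totally vicious.

\begin{theorem}\label{ladder}
Manifolds of type (i) are globally hyperbolic. Those of type (ii) are strictly causal and causally continuous but not causally simple. Those of type (iii) are neither distinguishing nor strictly causal. A manifold of type (iii) is causal if and only if $\Ga$ acts freely in $T$, and then $U$ is abelian.
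\end{theorem}

Thus strict causality is equivalent to each of the four conditions from ``causally continuous'' to ``distinguishing''.

\begin{example}\rm
Let $n=4$ and let $e_1,e_2$ be an orthonormal basis of $N$. Take $T=\bbR e_1$, $ae_1=e_2$. Type (ii) gives the manifold of \cite[Example~1]{GM}; this is the null brane, whose stable causality was proved in \cite{FMRS}. In type (iii), $U\cong\bbR^2$ with coordinates $(x,c)$. The lattice generated by $(1,0)$ and $(\sqrt2,1)$ acts freely in $T$, so it gives a causal manifold that is not strictly causal.

Now take $T=N$ and let $a$ be the rotation through a right angle. Then (\ref{free}) holds and $U$ is the Heisenberg group. Its lattices give chronological manifolds that are not causal (compare \cite{Fried}).\qed
\end{example}

\begin{proposition}\label{groups}
The fundamental groups of chronological manifolds are precisely the torsion-free uniform lattices in groups $K\ltimes U$, where $U$ is a simply connected nilpotent Lie group with $\dim[U,U]\leq1$ and $K$ is a compact group of automorphisms of $U$ fixing $[U,U]$ pointwise. Those of causal manifolds are precisely the Bieberbach groups. Every chronological manifold is diffeomorphic to a vector bundle over a compact infranilmanifold.
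\end{proposition}

To deal with arbitrary manifolds we need two more types. In both, $E$ is a Euclidean space and $\Ga$ preserves the indicated orthogonal splitting.
\begin{enumerate}
\item[(iv)] $V=\bbM_2\times E$. The group $\Ga$ contains a hyperbolic element, acts linearly in $\bbM_2$, and acts freely and properly in $E$.
\item[(v)] $V=\bbM_3\times E$. The linear parts in $\bbM_3$ form a discrete, non-elementary, non-cocompact group $\Phi$ of isometries of the hyperbolic plane. The kernel of $\Ga\to\Phi$ acts trivially in $\bbM_3$, and hence freely and properly in $E$.
\end{enumerate}

\begin{theorem}\label{general}
Let $M=V/\Ga$ be any flat complete Lorentzian manifold. Then $\Ga$ is finitely generated and virtually nilpotent of class at most $3$, or $\Ga$ is virtually $\bbZ^k\rtimes\bbZ$, or $M$ is of type (v). In the last case, if $\Ga$ is finitely generated, it is virtually the direct product of a non-abelian free group and $\bbZ^k$, where $k\leq n-3$.
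\end{theorem}

All these direct products occur: multiply a Margulis spacetime by a flat Riemannian manifold.

\begin{theorem}\label{vicious}
Let $\Ga$ be finitely generated. Then $M$ is not totally vicious if and only if it is of one of the types (i)--(iv), or it is of type (v) and every element of $\Ga$ with parabolic image in $\Phi$ has a fixed point in $\bbM_3$.
\end{theorem}

Finite generation is used here only for type (v). The absence of closed timelike curves through some point is related to the invariant regular domains of \cite{Mess,Bon,Barbot}, and the role of parabolic elements for $n=3$ was noticed in \cite{CDB}.

\section{Proof of results}

Except in Lemma~\ref{model}, where it has to be proved, $\Ga$ is assumed to act freely and properly. In particular, it is discrete and torsion-free. Algebraic notions refer to the standard embedding of $\cP$ into the linear group of $V\oplus\bbR$. We use the following classical fact (see \cite[Lemma~5]{GM}).

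\begin{lemma}\label{fixed}
The linear parts of a subgroup of $\cP$ without hyperbolic elements have a common fixed vector in $C\setminus\{0\}$.\qed
\end{lemma}

\begin{lemma}\label{hull}
Suppose that $\Ga$ has no hyperbolic element. Then its Zariski closure is $H=K\ltimes U$, where $K$ is compact and $U$ is unipotent of class at most $3$. The identity component of $H$ is $S\times U$, where $S$ is a compact torus. The group $\Ga_0=\Ga\cap(S\times U)$ projects isomorphically onto a uniform lattice $\La\subset U$. The group $\Ga$ is a uniform lattice in $H$, and $U$ acts freely in $V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{fixed} we may assume that $\Ga\subset K_1\ltimes U_1$, where either $K_1=\OO(n-1)$ and $U_1$ is the group of translations, or $K_1=\OO(N)$ and $U_1=\exp\fn$. Conjugation by $v\mapsto\ep v$ in the first case, and by $(t,y,z)\mapsto(\ep t,\ep^2y,\ep^3z)$ in the second, fixes $K_1$ and contracts $U_1$ to $e$ as $\ep\to0$.

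By \cite[Theorem~8.16]{Rag}, there is an open neighbourhood $O$ of $e$ in $K_1\ltimes U_1$ whose intersection with any discrete subgroup lies in a connected nilpotent subgroup. Consider the elements of $\Ga$ whose $K_1$-components lie in $O$. Any finite number of them can be conjugated into $O$ simultaneously. Hence together they generate a nilpotent group, of class at most $\dim\cP$. It has finite index in $\Ga$ because $K_1$ is compact.

Thus the Zariski identity component of $H$ is nilpotent, and so it is the direct product of an algebraic torus $S$ and a unipotent group $U\subseteq U_1$. All eigenvalues have modulus $1$, so $S$ is a compact torus. Therefore $H/U$ is compact, and the Levi decomposition provides $K$. The projection $S\times U\to U$ is proper. Hence its kernel in $\Ga_0$ is finite, so trivial, and $\La$ is discrete. Being Zariski dense in $U$, $\La$ is a uniform lattice \cite[Theorem~2.1]{Rag}. Then $\Ga$ is cocompact in $H$, so $H$ acts properly. As $U$ has no nontrivial compact subgroup, it acts freely.
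\end{proof}

We call $U$ the {\it hull} of $\Ga$. An isometry that normalizes $\Ga$ also normalizes $H$, $S$, $U$, $\Ga_0$ and $\La$.

\begin{lemma}\label{growth}
In the setting of Lemma~\ref{hull}, suppose that $\La$ contains a timelike translation, or an element $\exp(s,\xi,b,c)$ with $s\neq0$ and $\xi\neq0$. Then $M$ is totally vicious.
\end{lemma}
\begin{proof}
Let $X=(s,\xi,b,c)$ and $X(v)=(s,y',z')$. The exponential series gives
\begin{equation}\label{expo}
\exp(jX)v-v=\Bigl(js,\ jy'+\frac{j^2}2s\xi,\ jz'+\frac{j^2}2\scal{\xi}{y'}+\frac{j^3}6s|\xi|^2\Bigr),
\end{equation}
whence
\begin{equation}\label{quart}
\ell(\exp(jX)v-v)=j^2\ell(X(v))+\frac{j^4}{12}s^2|\xi|^2.
\end{equation}
For the given element $\exp X\in\La$, this tends to $+\infty$ at every $v$.

Let $\ga=\sigma\exp X\in\Ga_0$, $\sigma\in S$. The compact group $S$ fixes a point and a timelike vector. Hence $V$ is the orthogonal product of the affine subspace of $S$-fixed points and a spacelike vector space. The group $U$ preserves the first factor. It acts in the second by unipotent orthogonal mappings, that is, trivially. So $\ell(\ga^j(v)-v)$ differs from (\ref{quart}) by a bounded quantity.
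\end{proof}

\begin{lemma}\label{dich}
If $\Ga$ has no hyperbolic element and $M$ is not totally vicious, then $M$ is of type (i), (ii) or (iii).
\end{lemma}
\begin{proof}
Place the origin at a fixed point of $K$. Suppose first that $U$ consists of translations, and regard it as a subspace of $V$. If it contained a timelike vector, so would its lattice $\La$, which Lemma~\ref{growth} forbids. If $U$ is spacelike, then $K$ fixes a timelike vector $v\in U^\bot$. The function $\ell(v,\cdot)$ is then $\Ga$-invariant, and $M$ is of type (i).

In the remaining cases, either $U$ is a degenerate space of translations and contains a unique lightlike line, or $\la(U)$ is nontrivial and fixes a unique lightlike line. The compact group $K$ preserves this line and fixes a timelike vector. So we can choose coordinates in which the line is $L$, $K\subset\OO(N)$, and the Lie algebra $\fu$ of $U$ lies in $\fn$. We claim that $s=0$ on $\fu$. For translations this holds because $U\perp L$. Otherwise $\xi\not\equiv0$ on $\fu$. If also $s\not\equiv0$, the Zariski dense set $\log\La$ has an element with $s\neq0$ and $\xi\neq0$, contrary to Lemma~\ref{growth}.

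By (\ref{field}), a field $(0,\xi,b,c)$ has a zero whenever $\xi\neq0$ and $b+t\xi=0$ for some $t$. Since $U$ acts freely, $\fu$ contains no such field. In particular, $b=0$ implies $\xi=0$ on $\fu$. Hence $\xi=ab$ for a linear mapping $a$ defined on the space $T$ of all $b$-components, and $a$ satisfies (\ref{free}). As $K$ normalizes $\fu$, we have $K\subseteq K_a$. If $Z\in\fu$, we obtain type (iii).

If $Z\notin\fu$, then $a$ is symmetric by (\ref{brack}), and $c=-\scal{w}{b}$ on $\fu$ for a unique $w\in T$, which is fixed by $K$. Conjugation by $\exp(0,w,0,0)$ fixes $K$ and adds $\scal wb$ to $c$. Thus we may assume $c=0$. Finally, $a\neq0$, since otherwise $U$ would be a spacelike space of translations. This is type (ii).
\end{proof}

\begin{lemma}\label{model}
In (ii) and (iii), $\Ga$ acts freely and properly, its hull is $U$, and $M$ is chronological.
\end{lemma}
\begin{proof}
By (\ref{expo}), the element $\ga=\exp(0,ax,x,c)A$ acts as follows:
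\begin{equation}\label{act}
\ga(t,y,z)=\bigl(t,\ Ay+x+tax,\ z+c+\scal{ax}{Ay}+\tfrac12\scal{ax}{x+tax}\bigr).
\end{equation}
Suppose that $v$ and $\ga(v)$ stay in a compact set. Then $x$ is bounded by (\ref{free}), and therefore $c$ is bounded. So $K_a\ltimes U$ acts properly, and its torsion-free discrete subgroups act freely. This group is algebraic, so the hull of $\Ga$ is a connected cocompact subgroup of $U$ and equals $U$. The function $t$ descends to $M$ and increases strictly along future directed timelike curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
If $\ga$ is hyperbolic, the image of $\la(\ga)-\mathbf1$ contains both lightlike eigenlines, and hence a timelike vector. Then $\ga(v)-v$ is timelike for some $v$ (this is the argument of \cite[Lemma~3]{GM}). So the group of a chronological manifold has no hyperbolic element, and Lemmas~\ref{dich} and~\ref{model} complete the proof.
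\end{proof}

\begin{proof}[Proof of Theorem~\ref{isom}]
An isometry of manifolds lifts to an element $F\in\cP$ that conjugates the groups, and hence their hulls. The values of the fields of the hull span a spacelike subspace in type (i) and the degenerate subspace $L+N'$ in the other types. Only in type (iii) does the hull contain lightlike translations. This separates the types. In type (i), two $\Ga$-invariant linear functions $\ell(v,\cdot)$ with unit vectors $v\in C$ are related by a boost that commutes with $\Ga$. Hence $Y$ is unique.

In (ii) and (iii), $L$ is the radical of $L+N'$, and $\rho$ is the representation in $L^\bot/(L+N')$. So $\la(F)v_0=v_0/r$ and $t\circ F=rt+t_0$ for some $r>0$ and $t_0$. As $\phi_*=\Ad F$, the conditions are necessary.

Conversely, assume that they hold. Conjugating $\wtd\Ga$ by a boost in the $(t,z)$-plane and a translation along $v_1$, we achieve $r=1$, $t_0=0$. Write
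\[
X=(0,\xi_X,b_X,c_X),\qquad \phi_*X=(0,\wtd\xi_X,\wtd b_X,\wtd c_X).
\]
The forms $q_t$ determine $\scal{b_X}{b_{X'}}$, $\scal{\xi_X}{\xi_{X'}}$ and the symmetric part of $\scal{\xi_X}{b_{X'}}$. The skew part is zero in type (ii); in type (iii) it is determined by the bracket and $Z$, due to (\ref{brack}). Hence $\xi_X\mapsto\wtd\xi_X$, $b_X\mapsto\wtd b_X$ defines an isometry $N'\to\wtd N'$. Extend it to $N$ by an orthogonal equivalence of $\rho$ and $\wtd\rho\circ\phi$. After this conjugation, $\wtd\xi=\xi$, $\wtd b=b$ and $\wtd\rho\circ\phi=\rho$. The functional $c-\wtd c$ vanishes on $\ker b$, so it equals $\scal{w}{b}$ for some $w\in T$. Conjugating by $\exp(0,w,0,0)$, we make $\phi_*$ the identity.

It remains to compare the actions in the factor $V'$ of (\ref{split}). Let $\iota(\ga)$ and $\wtd\iota(\ga)$ be the restrictions of $\ga$ and $\phi(\ga)$ to $V'$. They lie in $\OO(N')\ltimes\mathcal H$, where $\mathcal H=\{\exp(0,\xi,b,c):\xi,b\in N',\ c\in\bbR\}$. By the uniqueness of $\phi_*$, they induce the same automorphism of $\fu$. Since the vectors $\xi_X,b_X$ span $N'$, their $\OO(N')$-components coincide. Hence $\wtd\iota(\ga)\iota(\ga)^{-1}$ belongs to the centralizer $D$ of $U$ in $\mathcal H$, and
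\[
d\mapsto\wtd\iota(\ga)\,d\,\iota(\ga)^{-1}
\]
is an action of $\Ga$ on $D$. It is affine in exponential coordinates, because $D$ is unipotent of class at most $2$. If $\ga\in\Ga_0$ and $\phi(\ga)\in\wtd\Ga_0$, the $\OO(N')$-component is trivial, so both restrictions are unipotent and are equal to that of $\ga_u\in U$. Such $\ga$ act trivially on $D$. Thus the action factors through a finite group and has a fixed point $d$. This $d$ conjugates $\iota$ to $\wtd\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ladder}]
In type (i), $Y$ is a Cauchy hypersurface. In the other types, (\ref{act}) shows that $\ell(\ga(v)-v)\geq0$ for some $v$ if and only if $x+tax\in(\mathbf1-A)N$ for some $t$. The mapping $\mathbf1+ta$ is injective and commutes with $A$, and hence with the orthogonal projection onto the $A$-fixed vectors. So the condition is equivalent to $x\in(\mathbf1-A)T$. Therefore $M$ is causal if and only if $\Ga$ acts freely in $T$. In type (ii) this always holds, since $\Ga$ is torsion-free and acts properly in $T$. In type (iii), commutators of elements of $\Ga_0$ lie in $\exp\bbR Z$ and act trivially in $T$. So causality implies that $\La$, and hence $U$, is abelian.

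Let $M$ be of type (ii). Let $v$, $v'$ have first coordinates $t$, $t'$, and put $p=\ka(v)$, $p'=\ka(v')$. By (\ref{act}), locally uniformly in $v$ and $v'$,
\[
\ell(\ga(v')-v)=-q_{t,t'}(x)+O(1+|x|),\qquad q_{t,t'}(x)=\scal{x+tax}{x+t'ax}.
\]
The mapping $\ga\mapsto x$ is proper on $\Ga$, and its image is at bounded distance from all points of $T$. If $t'<t$, then $p'\notin\overline{F_p}$ and $p\notin\overline{P_{p'}}$. For $t'\geq t$ there are three cases.
\begin{itemize}
\item[1)] $q_{t,t'}$ is positive definite; this includes $t=t'$. Then only finitely many $\ga$ satisfy $\ga(u')-u\in C$ for some $(u,u')$ near $(v,v')$. So the relation $p'\in F_p$ is closed near $(p,p')$.
\item[2)] $q_{t,t'}$ takes a negative value. Then $\ga(v')-v$ is timelike and future directed for some $\ga$, and $p'\in F_p$.
\item[3)] $q_{t,t'}\geq0$ and $q_{t,t'}(x)=0$ for some $x\neq0$. This number is affine in each of $t,t'$ and is positive when they coincide. Hence $q_{t,t'+\ep}(x)<0$ and $q_{t-\ep,t'}(x)<0$ for $\ep>0$. By 2), $p'\in\overline{F_p}$ and $p\in\overline{P_{p'}}$.
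\end{itemize}
In every case, $p'\in\overline{F_p}$ is equivalent to $p\in\overline{P_{p'}}$. Case 1) gives strict causality. If $I_p^+=I_{p'}^+$, each of the two points lies in the closure of the future of the other. Then $t=t'$, and 1) together with causality gives $p=p'$. The same works for the pasts, so $M$ is causally continuous. Finally, let $t=1/\|a\|$, $v=(-t,0,0)$, $v'=(t,0,-1)$. This pair falls under 3), but
\[
\ell(\ga(v')-v)=-4t-(|x|^2-t^2|ax|^2)<0\quad\mbox{for all}\ \ga\in\Ga.
\]
Hence $F_p$ is not closed.

Let $M$ be of type (iii). By cocompactness, there are $\ga_j=\exp(jZ)h_j\in\Ga$, $j\geq1$, with bounded $h_j$. If $t'>t$, then $\ell(\ga_j(v')-v)=2j(t'-t)+O(1)$. So $I_p^+$ consists of all points with $t'>t$, and $M$ is not distinguishing. A convergent subsequence of $h_j$ yields elements of $\Ga$ of the form $\ga_i\ga_j^{-1}=\exp(c_k Z)g_k$, where $c_k\to+\infty$ and $g_k\to e$. For $\ep>0$,
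\[
\ka(v+(c_k-\ep)v_0)=\ka(g_k^{-1}(v-\ep v_0))\to\ka(v-\ep v_0).
\]
If $M$ is causal, the limit does not belong to $F_p$. Hence $F_p$ is closed in no neighbourhood of $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{groups}]
A complete flat Riemannian manifold is a vector bundle over a compact one \cite{Wolf}. This settles type (i) and realizes all Bieberbach groups. For the other types, the conditions on $\Ga$ follow from (\ref{brack}) and Theorem~\ref{ladder}. Conversely, let $K$, $U$ be as in the statement, with $[\fu,\fu]=\bbR Z\neq0$. Choose a $K$-invariant complement $T$ to $\bbR Z$ with an invariant inner product, and put $N=T$. Define a skew operator $a$ by $[x,x']=2\scal{ax}{x'}Z$. It satisfies (\ref{free}) and commutes with $K$, so (iii) realizes the given lattice.

In (ii) and (iii), each $U$-orbit meets exactly once the set given by $y\perp(\mathbf1+ta)T$ and, in type (iii), $z=0$. This set is a $K_a$-equivariant vector bundle over the $t$-axis. Hence it is equivariantly diffeomorphic to a representation space of $K_a$, and $M$ is the associated vector bundle over $\Ga\backslash U$.
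\end{proof}

We turn to groups with hyperbolic elements. Put $b_r(t,y,z)=(t/r,y,rz)$ for $r>0$, and
\[
\cP^0=\{b_r:r>0\}\times\Iso(N),\qquad \cP^+=\{\exp(0,\xi,0,c):\xi\in N,\ c\in\bbR\}.
\]
Let $\cP^-$ be obtained from $\cP^+$ by interchanging $t$ and $z$. Given a hyperbolic element $\ga_0$, we choose coordinates so that
\begin{equation}\label{norm}
\ga_0=b_r\sigma,\qquad r>1,\quad\sigma\in\Iso(N).
\end{equation}
Let $\wh G$ be the identity component, as a Lie group, of the Zariski closure of $G$.

\begin{lemma}\label{elem}
Suppose that $\Ga$ has a hyperbolic element and $\wh G$ preserves a lightlike line. Then either $M$ is of type (iv), or $M$ is totally vicious and $\Ga$ is virtually $\bbZ^k\rtimes\bbZ$.
\end{lemma}
\begin{proof}
There are at most two such lines, so a subgroup $\Ga_1$ of index at most $2$ preserves one of them. We may assume that this line is $L$ and that some $\ga_0\in\Ga_1$ satisfies (\ref{norm}). Define $\chi$ on $\Ga_1$ by $\la(\ga)v_0=\chi(\ga)v_0$. Its kernel $\Delta$ has no hyperbolic element. Let $H,S,U,\La$ be given by Lemma~\ref{hull} for $\Delta$; then $\fu\subseteq\fn$.

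The eigenvalues of $\Ad\ga_0$ have moduli $r^{-1}$, $1$, $r$ on the invariant subspaces of $\fn$ with coordinates $s$, $b$, $(\xi,c)$, respectively. Accordingly, $\fu=\fu^-\oplus\fu^0\oplus\fu^+$. Since $U$ acts freely, $\fu^+\subseteq\bbR Z$, so $U$ consists of translations. Since $\ga_0$ normalizes the lattice $\La$, its determinant on $\fu$ is $\pm1$. Thus $\dim\fu^-=\dim\fu^+$.

Suppose that these dimensions are $1$. Then $\La$ contains a timelike translation, and $M$ is totally vicious by Lemma~\ref{growth}. An element $\ga\in\Ga_1$ acts on $\La$ by an integer matrix with eigenvalues $\chi(\ga)^{\pm1}$ and others of modulus $1$. A bound on the eigenvalues leaves finitely many characteristic polynomials, so $\chi(\Ga_1)$ is discrete. Hence $\Ga_1=\Delta\rtimes\bbZ$, which contains $\Delta_0\rtimes\bbZ\cong\La\rtimes\bbZ$ with finite index.

Suppose that $U\subseteq N$. The Zariski closure of the group generated by $\ga_0$ contains the hyperbolic Jordan component of $\ga_0$, and hence all $b_r$. So the connected group $\{b_r\}$ normalizes the torus $S$ and therefore centralizes it. It also centralizes $U$. For $\ga\in\Ga_1$, the commutators $[\ga_0^j,\ga]$ lie in $\Delta$, so $[b_r,\ga]\in H$ for all $r$. By continuity, $[b_r,\ga]\in S\times U$. It follows that $\ga b_r\ga^{-1}$ commutes with all $b_{r'}$ and preserves their axis $N$. But its own axis is $\ga(N)$ for $r\neq1$. Thus $\Ga_1$ preserves $N$. So does $\Ga$, since $N$ is the common axis of the hyperbolic elements of its normal subgroup $\Ga_1$. This is type (iv).
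\end{proof}

\begin{lemma}\label{nonel}
Suppose that $\Ga$ has a hyperbolic element and $\wh G$ preserves no lightlike line. Then $\Ga$ preserves an orthogonal splitting $V=V_0\times E$, where $V_0$ is Lorentzian and $\dim V_0\geq3$, and $\wh G=\SO_0(V_0)\times K$ with compact connected $K\subset\OO(E)$. The group $\Phi=G|_{V_0}$ is discrete, and the kernel $\Delta$ of $\Ga\to\Phi$ acts trivially in $V_0$.
\end{lemma}
\begin{proof}
All $\wh G$-invariant subspaces are nondegenerate. So $V$ is an orthogonal sum of irreducible ones. Exactly one of them, $V_0$, is not spacelike, and the assumptions give $\dim V_0\geq3$. A connected Lie group of Lorentz transformations that acts irreducibly is the whole of $\SO_0(V_0)$ \cite{DO}. By Levi's theorem, the simple algebra $\mathfrak{so}(V_0)$ lifts to the Lie algebra of $\wh G$. The lift projects trivially to the compact algebra $\mathfrak{so}(E)$. This gives the formula for $\wh G$, and $G$ preserves $V_0$ because it normalizes $\wh G$.

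By Auslander's theorem \cite[Theorem~8.24]{Rag}, the closure of the linear part of a discrete affine group has solvable identity component. Its image in $\SO_0(V_0)$ is connected, solvable and normal, so it is trivial. As $\OO(E)$ is compact, $\Phi$ is discrete.

The group $\Delta$ preserves a Euclidean metric. Hence its hull $U$ is a $G$-invariant space of translations, and $\Delta$ acts cocompactly on an affine subspace $o+U$ by Lemma~\ref{hull}. Either $U\subseteq E$ or $U\supseteq V_0$. In the second case $\Ga$ acts isometrically in the Euclidean space $V/U$, and $\Phi=\Ga/\Delta$ acts in the nonempty affine subspace of $\Delta$-fixed points there. This action is proper: if $\ga(o)$ is within bounded distance of $o+U$, then $\delta\ga(o)$ is within bounded distance of $o$ for some $\delta\in\Delta$. By Bieberbach's theorem, $\Phi$ is then virtually abelian modulo a finite subgroup, contrary to the form of $\wh G$. So $U\subseteq E$. The group $\Delta$ acts in $V_0$ by translations and preserves $o+U$, so it acts there trivially.
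\end{proof}

To go further we need to multiply elements that strongly expand $v_0$. Put
\[
\Omega=\{\eta\in\cP:\ \ell(\la(\eta)v_0,v_1)\neq0\}.
\]
The stabilizer of the hyperplane $t=0$ is $\cP^0\cP^+$, and $\cP^-$ is simply transitive on the lightlike hyperplanes that are not parallel to $v_1^\bot$. Hence each $\eta\in\Omega$ has a unique decomposition, smooth in $\eta$,
\[
\eta=\eta^-\eta^0\eta^+,\qquad\eta^\pm\in\cP^\pm,\quad\eta^0=b_{r(\eta)}\sigma\in\cP^0,\quad\sigma(y)=R(\eta)y+w(\eta).
\]
If $g=\la(\eta)$ and $\pi$ is the orthogonal projection onto $N$, then
\begin{equation}\label{rot}
R(\eta)y=\pi\Bigl(gy-\frac{\ell(gy,v_1)}{\ell(gv_0,v_1)}\,gv_0\Bigr),\qquad y\in N.
\end{equation}
We identify each of $\cP^\pm$ with the additive group of affine functions $f(y)=\scal\xi y+c$ on $N$, with the norm $|f|=|\xi|+|c|$. Set
\[
\theta(\eta)=\frac{1+|w(\eta)|}{r(\eta)},\qquad
\Sigma_\ep=\{\eta\in\Omega:\ \max(|\eta^-|,|\eta^+|)+\theta(\eta)\leq\ep\}.
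\]
The function $\theta$ is submultiplicative on $\cP^0$. For $d=b_r\sigma\in\cP^0$ we have $dfd^{-1}=r^{-1}f\circ\sigma^{-1}$ on $\cP^-$ and $d^{-1}fd=r^{-1}f\circ\sigma$ on $\cP^+$. Therefore
\begin{equation}\label{contr}
|dfd^{-1}|\leq\theta(d)|f|\ \ (f\in\cP^-),\qquad |d^{-1}fd|\leq\theta(d)|f|\ \ (f\in\cP^+).
\end{equation}
If $r>1$, then $\theta(d^j)\leq(1+j|w(d)|)r^{-j}\to0$. In particular, for $\ga_0$ as in (\ref{norm}), any $\eta\in\Omega$ and any $\ep>0$,
\begin{equation}\label{sand}
\ga_0^j\eta\ga_0^j\in\Sigma_\ep\quad\mbox{for all large}\ j,\qquad(\ga_0^j\eta\ga_0^j)^0=\ga_0^j\eta^0\ga_0^j.
\end{equation}

\begin{lemma}\label{semi}
There is $c_0>0$ such that, for all small $\ep$, the set $\Sigma_\ep$ is a semigroup and any $\eta,\zeta\in\Sigma_\ep$ satisfy
\begin{gather}
\theta(\eta\zeta)\leq\tfrac12\min(\theta(\eta),\theta(\zeta)),\label{half}\\
(\eta\zeta)^0=\eta^0l\zeta^0,\qquad l\in\cP^0,\quad\|R(l)-\mathbf1\|\leq c_0\ep,\quad|w(l)|\leq c_0\ep.\label{quasi}
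\end{gather}
For each $D$, only finitely many $\eta\in\Ga\cap\Sigma_\ep$ satisfy $|w(\eta)|\leq D$.
\end{lemma}
\begin{proof}
The decomposition is smooth near $e$. So $\eta^+\zeta^-=f^-lf^+$, where $|f^\pm|\leq c_0\ep$, $\theta(l)\leq2$, and $l$ satisfies the bounds in (\ref{quasi}). Then
\[
\eta\zeta=\bigl(\eta^-\,\eta^0f^-(\eta^0)^{-1}\bigr)\,\bigl(\eta^0l\zeta^0\bigr)\,\bigl((\zeta^0)^{-1}f^+\zeta^0\,\zeta^+\bigr).
\]
Thus $\theta(\eta\zeta)\leq2\theta(\eta)\theta(\zeta)$, which gives (\ref{half}) for $\ep\leq1/4$. If $(c_0+2)\ep\leq1$, then (\ref{contr}) yields
\[
|(\eta\zeta)^-|+\theta(\eta\zeta)\leq|\eta^-|+(c_0+2)\ep\,\theta(\eta)\leq\ep,
\]
and likewise for $(\eta\zeta)^+$. Finally, $\eta$ maps the point $(\eta^+)^{-1}(0)$ to $\eta^-(0,w(\eta),0)$. Both points are bounded if $w(\eta)$ is, and $\Ga$ acts properly.
\end{proof}

Suppose for a moment that $V=V_0\times E$, $\dim V_0=3$ and $v_0,v_1\in V_0$. Let $e_1$ be a unit vector in $N\cap V_0$, and put $\cP_1=\Iso_0(V_0)\times\Iso(E)$, where the index $0$ denotes the identity component. For $\eta\in\cP_1\cap\Omega$ we have $\eta^\pm\in\Iso_0(V_0)$, so $R(\eta)e_1=e_1$. By (\ref{quasi}), the function $\omega(\eta)=\scal{w(\eta)}{e_1}$ satisfies
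\begin{equation}\label{add}
|\omega(\eta\zeta)-\omega(\eta)-\omega(\zeta)|\leq1,\qquad\eta,\zeta\in\cP_1\cap\Sigma_\ep.
\end{equation}
A hyperbolic $\delta\in\cP_1$ can be written as $kdk^{-1}$, where $k\in\Iso_0(V_0)$, $d\in\cP^0$ and $r(d)>1$. The number $\alpha(\delta)=\omega(d)$ is the {\it Margulis invariant} of the action of $\delta$ in $V_0$. It is constant on conjugacy classes of $\cP_1$. Also, $\alpha(\delta^{-1})=\alpha(\delta)$, because the element of $\SO_0(V_0)$ that interchanges $v_0$ and $v_1$ reverses $e_1$.

\begin{lemma}\label{key}
In the setting of Lemma~\ref{nonel}, assume that $G\subset\wh G$. Then $\dim V_0=3$, and $\alpha$ does not take both a positive and a negative value on the hyperbolic elements of $\Ga$.
\end{lemma}
\begin{proof}
Suppose the contrary. We shall construct infinitely many elements of $\Ga\cap\Sigma_\ep$ with bounded $w$, which contradicts Lemma~\ref{semi}.

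Let $\Ga'$, $\Ga''$ be the first and the second commutator subgroups of $\Ga$. The linear part of each is Zariski dense in $\SO_0(V_0)\times K'$, where $K'=[K,K]$. Let $E_0$ be the space of $K'$-fixed vectors in $E$. The group $\Ga'$ acts in the factor $E_0$ by translations, so $\Ga''$ acts in it trivially. By Lemma~\ref{fixed}, $\Ga''$ has a hyperbolic element $\ga_0$; we assume (\ref{norm}) for it.

{\it Step 1: the rotations.} Let $Q\subset\OO(N)$ be the closed group generated by $R(\Ga''\cap\Omega)$. We claim that $R(\Ga''\cap\Sigma_\ep)$ is dense in $Q$ for every $\ep$. The intersection over $\ep$ of the closures of these sets is a closed subsemigroup of $Q$ by (\ref{quasi}). It contains $R(\Ga''\cap\Omega)$ by (\ref{sand}), since a subsequence of $R(\ga_0)^j$ tends to $\mathbf1$. A nonempty closed subsemigroup of a compact group is a group, which proves the claim.

Let $y\in N$ be $Q$-fixed. By (\ref{rot}), $\ell(gv_0,v_1)^2(R(g)y-y)$ is a polynomial in $g$ that vanishes on $\la(\Ga'')$. Hence it vanishes on $\SO(N\cap V_0)\times K'$, so this group fixes $y$. Thus the space of $Q$-fixed vectors is $E_0$ if $\dim V_0>3$, and $E_0+\bbR e_1$ if $\dim V_0=3$. Let $N_1$ be its orthogonal complement in $N$, and let $w_1$ be the $N_1$-component of $w$. On $\Ga''\cap\Omega$ we have $w=w_1$ in the first case and $w=w_1+\omega e_1$ in the second. For $\eta,\zeta\in\Ga''\cap\Sigma_\ep$, the rotation $R(l)$ in (\ref{quasi}) belongs to $Q$. Therefore
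\begin{equation}\label{wone}
|w_1(\eta\zeta)-w_1(\eta)-R(\eta)w_1(\zeta)|\leq c_0\ep(1+|w_1(\zeta)|).
\end{equation}

{\it Step 2: averaging.} The Haar average of $Q$ vanishes on $N_1$. So some finite convex combination of elements of $Q$ vanishes on $N_1$. By Dirichlet's theorem, a suitable large multiple of this combination has coefficients arbitrarily close to positive integers. Hence there are $Q_1,\dots,Q_m\in Q$, with $m\geq1$ and repetitions allowed, such that
\[
\|(Q_1+\dots+Q_m)|_{N_1}\|\leq\tfrac14.
\]
Fix $\ep$ as in Lemma~\ref{semi} with $m(2c_0+1)\ep\leq\frac14$, and put $\Sigma=\Ga''\cap\Sigma_\ep$. By Step 1, there is a finite set $B\subset\Sigma$ such that $R(B)$ is $\ep$-dense in $Q$. Given $\eta\in\Sigma$, we use (\ref{quasi}) to choose $h_1,\dots,h_m\in B$ successively so that
\[
\|R(h_1\eta h_2\eta\cdots h_i)-Q_i\|\leq(c_0+1)\ep,\qquad i=1,\dots,m.
\]
Put $\eta^*=h_1\eta h_2\eta\cdots h_m\eta\in\Sigma$. Apply (\ref{wone}), appending one factor at a time on the right. Each $h_i$ changes $w_1$ by a bounded amount. The $i$-th factor $\eta$ adds $Q_iw_1(\eta)$, with an error of at most $(2c_0+1)\ep|w_1(\eta)|+c_0\ep$. Together with (\ref{half}), this gives
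\begin{equation}\label{iter}
|w_1(\eta^*)|\leq\tfrac12|w_1(\eta)|+D,\qquad\theta(\eta^*)\leq\tfrac12\theta(\eta),
\end{equation}
where $D$ does not depend on $\eta$. Iterating $\eta\mapsto\eta^*$, we get infinitely many distinct elements with bounded $w_1$. If $\dim V_0>3$, this is the required contradiction.

{\it Step 3: dimension $3$.} Let $\delta\in\Ga$ be hyperbolic. By Zariski density, it has conjugates $\delta_1,\dots,\delta_4$ in $\Ga$ whose eight lightlike eigenlines are distinct and differ from $\bbR v_0$ and $\bbR v_1$. The element $\zeta_j=[[\delta_1^j,\delta_2^j],[\delta_3^j,\delta_4^j]]\in\Ga''$ is a product of sixteen factors $\delta_i^{\pm j}$, and neighbouring factors have different indices $i$. Hence
\[
\zeta_j=k_0d_1^jk_1\cdots d_{16}^jk_{16},
\]
where $k_\nu\in\cP_1\cap\Omega$ and $d_\nu\in\cP_1\cap\cP^0$ do not depend on $j$, $r(d_\nu)>1$ and $\omega(d_\nu)=\alpha(\delta)$. By (\ref{sand}), we can fix $i$ such that all $\ga_0^ik_\nu\ga_0^i$ lie in $\Sigma_\ep$. For large $j$, so do all $\ga_0^{-i}d_\nu^j\ga_0^{-i}$. Thus $\ga_0^i\zeta_j\ga_0^i\in\Sigma$, and (\ref{add}) gives
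\[
\omega(\ga_0^i\zeta_j\ga_0^i)=16j\alpha(\delta)+O(1).
\]
Since $\alpha$ takes both signs, there are $\beta_\pm\in\Sigma$ with $\pm\omega(\beta_\pm)\geq2$. Put $D_0=1+\max|\omega(\beta_\pm)|$. Multiplication on the right by $\beta_+$ raises $\omega$, and by $\beta_-$ lowers it, by an amount between $1$ and $D_0$. If $|\omega(\eta)|\leq D_0$, then $\omega(\eta^*)$ is bounded independently of $\eta$ by (\ref{add}). So a bounded number of such multiplications returns it to $[-D_0,D_0]$. By (\ref{wone}) and (\ref{half}), the corrected element still satisfies (\ref{iter}), with a larger $D$. Starting from $\beta_+$ and iterating, we get infinitely many elements of $\Sigma$ with both $w_1$ and $\omega$ bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Groups of type (iv) are virtually abelian by Bieberbach's theorem. In view of Lemmas~\ref{hull} and~\ref{elem}, it remains to treat the setting of Lemma~\ref{nonel}. Lemma~\ref{key}, applied to a finite index subgroup, gives $\dim V_0=3$.

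Suppose that $\Phi$ is cocompact. Passing to a finite index subgroup, we may assume that $G\subset\wh G$ and that $\Phi$ is the group of a closed oriented hyperbolic surface. The affine action of $\Ga$ in $V_0$ factors through $\Phi$. It defines a class in $H^1(\Phi,V_0)$, that is, a tangent vector to the Teichm\"uller space. If the class were zero, $\Ga$ would fix a point of $V_0$, act properly in $E$, and be virtually abelian. So the class is nonzero. By \cite{GoMa}, $\alpha(\ga)$ is a fixed nonzero multiple of the derivative, along this vector, of the length of the closed geodesic corresponding to $\ga$. By \cite[Theorem~5.1]{Thu}, the differentials of the logarithms of lengths of measured laminations form the boundary of a convex neighbourhood of zero in the cotangent space. Those of simple closed geodesics are dense in this boundary. Hence $\alpha$ takes both signs, contrary to Lemma~\ref{key}. Thus $M$ is of type (v).

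Let $\Ga$ be finitely generated. By Lemma~\ref{hull}, $\Delta$ has a finite index subgroup $\Delta_0$, normal in $\Ga$, which is equivariantly isomorphic to a lattice of rank $k\leq n-3$ in a subspace of $E$. The group $\Ga$ acts on this lattice by isometries, so a finite index subgroup centralizes $\Delta_0$. The image of this subgroup in $\Phi$ is finitely generated, discrete and not cocompact. Hence it contains a non-abelian free group of finite index. Lift a basis of this free group to the centralizer of $\Delta_0$. The lift and $\Delta_0$ generate the required direct product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vicious}]
By Lemmas~\ref{dich} and~\ref{elem} and the preceding proof, a manifold that is not totally vicious has one of the types (i)--(v). The first three are chronological. In type (iv), any two points of the orbit of a timelike vector of $\bbM_2$ are equal or spacelike separated, and the factor $E$ only decreases $\ell$. So $M$ is not totally vicious.

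Let $M$ be of type (v). An element $\ga$ with parabolic image acts in $\bbM_3$, in suitable coordinates, as $\exp(s,\xi,b,c)$, where $\xi\neq0$ and $b$ are numbers. If $s=0$, the field (\ref{field}) has a zero. So $s\neq0$ whenever $\ga$ has no fixed point in $\bbM_3$. The displacement of a point of $E$ under $\ga^j$ is $O(j)$. By (\ref{quart}), $M$ is then totally vicious.

Suppose that all such $\ga$ have fixed points in $\bbM_3$. Realize the hyperbolic plane as $\mathbb H=\{u\in V_0\cap C:\ell(u)=1\}$, and let $\mathcal C\subseteq\mathbb H$ be the convex hull of the limit set of $\Phi$. Choose an invariant family of disjoint horodiscs centred at the parabolic points. The stabilizer of a horodisc is virtually generated by one parabolic element, so it fixes a point of $\bbM_3$. A partition of unity now gives a smooth mapping $f:\mathbb H\to\bbM_3$ that is equivariant for the affine action of $\Phi$ and is constant on each horodisc of a slightly smaller family. As $\Phi$ is finitely generated, the rest of $\mathcal C$ is compact modulo $\Phi$. Hence there is $D$ such that
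\[
|\ell(df(u'),u\pm u')|\leq D
\]
for all $u\in\mathcal C$ and all unit tangent vectors $u'$ at $u$. The mapping $F(u)=f(u)+Du$ is also equivariant, and
\[
\ell(dF(u'),u+u')\leq0\leq\ell(dF(u'),u-u').
\]
Along a geodesic, the vectors $u\pm u'$ are positive multiples of two fixed nonzero vectors $u_\pm\in\partial C$. Fix $u\in\mathcal C$ and $\ga\in\Ga$, and integrate along the geodesic from $u$ to $\la(\ga)u$. The vector $v=\ga(F(u))-F(u)$ then satisfies $\ell(v,u_+)\leq0\leq\ell(v,u_-)$, so it is not timelike. Therefore no closed timelike curve meets $\ka(\{F(u)\}\times E)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} Abels, H., Margulis, G.A., Soifer, G.A.: The linear part of an affine group acting properly discontinuously and leaving a quadratic form invariant, {\it Geom. Dedicata} 153 (2011), 1--46.
\bibitem{Barbot} Barbot, T.: Globally hyperbolic flat space-times, {\it J. Geom. Phys.} 53 (2005), 123--165.
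\bibitem{Bon} Bonsante, F.: Flat spacetimes with compact hyperbolic Cauchy surfaces, {\it J. Diff. Geom.} 69 (2005), 441--521.
\bibitem{CDB} Charette, V., Drumm, T.A., Brill, D.: Closed timelike curves in flat Lorentz spacetimes, arXiv:math/0201199.
\bibitem{DO} Di Scala, A.J., Olmos, C.: The geometry of homogeneous submanifolds of hyperbolic space, {\it Math. Z.} 237 (2001), 199--209.
\bibitem{FMRS} Figueroa-O'Farrill, J., Madden, O., Ross, S.F., Sim\'on, J.: Quotients of $AdS_{p+1}\times S^q$: causally well-behaved spaces and black holes, arXiv:hep-th/0402094.
\bibitem{Fried} Fried, D.: Flat spacetimes, {\it J. Diff. Geom.} 26 (1987), 385--396.
\bibitem{FG} Fried, D., Goldman, W.M.: Three-dimensional affine crystallographic groups, {\it Adv. in Math.} 47 (1983), 1--49.
\bibitem{GMe} Gichev, V.M., Meshcheryakov, E.A.: On geometry of flat complete strictly causal Lorentzian manifolds, {\it Siberian Math. J.} 48 (2007), 62--72.
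\bibitem{GM} Gichev, V.M., Morozov, O.S.: On flat complete causal Lorentzian manifolds, arXiv:math/0508633.
\bibitem{GK} Goldman, W.M., Kamishima, Y.: The fundamental group of a compact flat Lorentz space form is virtually polycyclic, {\it J. Diff. Geom.} 19 (1984), 233--240.
\bibitem{GoMa} Goldman, W.M., Margulis, G.A.: Flat Lorentz 3-manifolds and cocompact Fuchsian groups, arXiv:math/0005292.
\bibitem{GR} Guivarc'h, Y., Raugi, A.: Actions of large semigroups and random walks on isometric extensions of boundaries, {\it Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 209--249.
\bibitem{HKMZ} Hanounah, M., Kath, I., Mehidi, L., Zeghib, A.: Topology and dynamics of compact plane waves, arXiv:2309.14955.
\bibitem{Mar} Margulis, G.A.: Free properly discontinuous groups of affine transformations, {\it Dokl. Akad. Nauk SSSR} 272 (1983).
\bibitem{Mess} Mess, G.: Lorentz spacetimes of constant curvature, {\it Geom. Dedicata} 126 (2007), 3--45.
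\bibitem{MS} Minguzzi, E., S\'anchez, M.: The causal hierarchy of spacetimes, arXiv:gr-qc/0609119.
\bibitem{Rag} Raghunathan, M.S.: Discrete subgroups of Lie groups, Springer, 1972.
\bibitem{Smi} Smilga, I.: Proper affine actions on semisimple Lie algebras, {\it Ann. Inst. Fourier} 66 (2016), 785--831.
\bibitem{Thu} Thurston, W.P.: Minimal stretch maps between hyperbolic surfaces, in {\it Collected Works}, vol.~I, Amer. Math. Soc., 2022; arXiv:math/9801039.
\bibitem{Wolf} Wolf, J.A.: Spaces of constant curvature, University of California, Berkeley, 1972.
\end{thebibliography}
\end{document}
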